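\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Gc}{\mathcal G}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fE}{\mathfrak E}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Semistability vs. bigness]{SEMISTABILITY vs. BIGNESS FOR HIGGS BUNDLES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\begin{center}{\sc Abstract}\end{center}\smallskip\small
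Bruzzo and Gra\~na Otero conjectured that a Higgs bundle which is semistable on all curves has vanishing discriminant, and Huang recently found a counterexample. We show that the failure of the conjecture is controlled by the positivity of the cotangent bundle. The coefficients of the trace-free part of the Higgs field span a nef sheaf of 1-forms, and the second Segre class of this sheaf bounds the discriminant. It follows that the conjecture holds, in all ranks, on every surface whose cotangent bundle has no big and nef subsheaf. This covers all surfaces which are not of general type and large classes of surfaces of general type. In higher dimension we prove the conjecture for submanifolds of homogeneous varieties with ample normal bundle and codimension smaller than the dimension.
\end{quote}

\section{Introduction}
Let $\fE=(E,\phi)$ be a Higgs bundle of rank $r$ on a complex projective manifold $X$ of dimension $n\ge2$, and let
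$$\Delta(E)=c_2(E)-\frac{r-1}{2r}\,c_1(E)^2\in H^4(X,\Q)$$
be its discriminant. In order to extend Miyaoka's semistability criterion \cite{Mi} to this setting, Bruzzo and Hern\'andez Ruip\'erez \cite{BH} introduced the schemes $\pi_s\colon\mathfrak{Gr}_s(\fE)\to X$ of rank $s$ Higgs quotients, with universal quotients $Q_s$, and the classes
$$\theta_s=c_1(Q_s)-\frac sr\,\pi_s^\ast c_1(E),\qquad 0<s<r.$$
The problem raised by their paper is to compare the following conditions.
\begin{itemize}
\item[i)] All classes $\theta_s$ are nef.
\item[ii)] $\fE$ is \emph{curve semistable}: its pullback to every smooth projective curve $C$, with the induced $\Omega_C$-valued field, is semistable.
\item[iii)] $\fE$ is semistable for some polarization, and $\Delta(E)=0$.
\end{itemize}
One always has iii) $\Rightarrow$ ii) $\Rightarrow$ i), and for $\phi=0$ the three conditions are equivalent \cite{Na,BH}. Theorem 1.3 of \cite{BH} asserts that iii) follows from the nefness of certain classes $\lambda_s$, a hypothesis which implies i), but its proof has a gap (see the introduction of \cite{Hu}). The implication ii) $\Rightarrow$ iii) became known as the conjecture of Bruzzo and Gra\~na Otero \cite{BG}. A manifold on which it holds in all ranks is called a \emph{Higgs variety} \cite{BL}.

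The conjecture is true in rank two \cite{BGH} and for nilpotent fields of rank three \cite{BG3}. Rationally connected manifolds and manifolds with nef tangent bundle are Higgs varieties \cite{BL}, and so are simply connected Calabi--Yau manifolds \cite{BLL,BC}. Partial results on elliptic surfaces are given in \cite{BP}. On the other hand, Huang \cite{Hu} has constructed a rank four counterexample on the symmetric square of a plane quintic. One would therefore like to know which geometric property of $X$ allows counterexamples to exist. Our main result identifies such a property for surfaces.

\begin{thm}\label{main}
Let $X$ be a smooth projective surface carrying a Higgs bundle of rank $r$ which satisfies {\rm i)} and has $\Delta(E)\ne0$. Then $\Omega_X$ contains a nef locally free subsheaf $W$ of rank two such that
$$0<\Delta(E)\le r^6\bigl(c_1(W)^2-c_2(W)\bigr).$$
In particular $\Omega_X$ is big, and is nef on all but finitely many curves.

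Thus, if $\Omega_X$ has no big and nef locally free subsheaf, conditions {\rm i), ii)} and {\rm iii)} are equivalent for all Higgs bundles on $X$.
\end{thm}

No assumption is made on the rank or on the Higgs field, and the hypothesis on $X$ can often be read off from its Chern numbers.

\begin{corol}\label{list}
Conditions {\rm i), ii)} and {\rm iii)} are equivalent on a smooth projective surface $X$ in each of the following cases:
\begin{itemize}
\item[a)] $X$ is not of general type;
\item[b)] $\Omega_X$ is nef and $c_1(X)^2=c_2(X)$, e.g., $X$ lies in an abelian threefold;
\item[c)] $X$ is the minimal resolution of a surface in $\PP^3$ with at most ordinary nodes;
\item[d)] $X$ contains no rational curves and $c_2(X)\ge2c_1(X)^2$;
\item[e)] $K_X$ is ample and $c_2(X)\ge4c_1(X)^2$.
\end{itemize}
\end{corol}

In Theorem \ref{main} one cannot require $W$ to be ample, and the bigness of $\Omega_X$ alone does not produce counterexamples (Example \ref{sharp}). We do not prove a converse: whether every surface admitting a subsheaf $W$ as above carries a counterexample is left open.

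Theorem \ref{main} comes from an inequality valid in any dimension. Let $\phi_0$ be the trace-free part of $\phi$, and let $\Gc\subset\Omega_X$ be the image of the morphism
$$\End E\to\Omega_X,\qquad u\mapsto\tr(u\,\phi_0).$$
Choose a birational morphism $\sigma\colon X'\to X$ from a projective manifold, which is an isomorphism where $\Gc$ is locally free, such that $V=\sigma^\ast\Gc/\mathrm{torsion}$ is locally free. We call $V$ the \emph{coefficient bundle} of $\fE$. Its Segre classes are normalized so that $s_1=c_1$ and $s_2=c_1^2-c_2$.

\begin{thm}\label{ineq}
If $\fE$ satisfies {\rm i)}, its coefficient bundle $V$ is nef. Moreover, for every ample class $H$ on $X$ and $0\le j\le n-2$,
$$\Delta(E)\cdot s_j(V)\cdot H^{n-2-j}\le r^6\,s_{j+2}(V)\cdot H^{n-2-j}.$$
\end{thm}

The idea is to contract $\phi$ with a general tangent direction. The Jordan form of the resulting endomorphism gives a filtration of $E$ over a cover of $\PP V$. Because the direction is general, the \emph{whole} Higgs field is scalar on the graded pieces, which can then be treated as ordinary bundles. Because the filtration is made of kernels and images, its degrees are bounded by the tautological class of $\PP V$.

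Our last result is obtained by propagating the vanishing of $\Delta(E)$ along chains of curves.

\begin{thm}\label{higher}
A projective manifold $X$ is a Higgs variety in each of the following cases:
\begin{itemize}
\item[a)] $X$ is a submanifold of a homogeneous projective variety (for instance an abelian variety or a Grassmannian), its normal bundle is ample, and $\operatorname{codim}X<\dim X$;
\item[b)] $\Oc_{\PP\Omega_X}(1)$ is semiample, and no $\Sym^k\Omega_X$ contains a line bundle of Iitaka dimension at least two;
\item[c)] $X$ is a threefold of Picard number one and $\Omega_X$ is not big.
\end{itemize}
\end{thm}

\section{Semistability vs. nefness for the coefficient bundle}\label{s2}
We work over $\C$, and usually omit pullbacks from the notation. For a bundle $V$ of rank $e>0$ we denote by $\pi\colon\PP V\to X$ the space of its rank one quotients. If $\xi=c_1(\Oc_{\PP V}(1))$, then $s_j(V)=\pi_\ast\xi^{e-1+j}$. The bundle $V$ is nef, or big, if $\xi$ is. Bigness means that some $\Sym^kV$ contains an ample line bundle, and a nef bundle is big exactly when $s_n(V)>0$. We write $V\langle D\rangle$ for the formal twist by a $\Q$-divisor class $D$. A nef twisted bundle on a surface has $s_2\ge0$ and $c_2\ge0$. For all this see \cite[Chapters 6 and 8]{La}.

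We shall use the following known facts.

\begin{prop}\label{known}
If $\fE$ is semistable with respect to $H$, then $\Delta(E)\cdot H^{n-2}\ge0$. If equality holds, then $\Delta(E)=0$ and $\fE$ is curve semistable.\qed
\end{prop}

The first assertion is the Bogomolov inequality for Higgs bundles \cite{S1,Lan}. The second follows from \cite[Theorem 2]{S2} applied to $\End\fE$; see \cite[Section 4]{BH} and \cite[Theorem 4.7]{BG}.

\subsection{Higgs fields with values in a vector bundle}
Let $V$ be any vector bundle on a projective manifold $Y$. A $V$-valued Higgs bundle is a vector bundle $E$ with a morphism $\phi\colon E\to E\otimes V$ such that $\phi\wedge\phi=0$. A subbundle $F$ is invariant if $\phi(F)\subset F\otimes V$. \emph{In this section the pullback of $(E,\phi)$ by a morphism $f$ is always regarded as an $f^\ast V$-valued Higgs bundle.}

\begin{defin}
$(E,\phi)$ is numerically semistable if, for every morphism $f\colon C\to Y$ from a smooth projective curve, every invariant subbundle $0\ne F\subset f^\ast E$ satisfies $\mu(F)\le\mu(f^\ast E)$.
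\end{defin}

This property is preserved by arbitrary pullbacks. For $V=\Omega_X$ it is just condition i), by the universal property of $\mathfrak{Gr}_s(\fE)$. It follows from ii), since a subbundle invariant under the $f^\ast\Omega_X$-valued field is invariant under the $\Omega_C$-valued one. It implies semistability for every polarization, as one sees by restricting a saturated Higgs subsheaf to a general complete intersection curve.

For a subbundle $F\subset E$ we set
$$N(F)=(\rk F)\,\delta-c_1(F),\qquad\text{where}\quad\delta=\frac1r\,c_1(E).$$
If $(E,\phi)$ is numerically semistable and $F$ is invariant, the class $N(F)$ is nef. On a curve we regard $N(F)$ as a number, and sums and images of subbundles are understood to be saturated.

\begin{lemma}\label{curve}
Let $(E,\phi)$ be numerically semistable on a smooth projective curve.
\begin{itemize}
\item[a)] If $F$ and $F'$ are invariant, then $N(F\cap F')$ and $N(F+F')$ are both at most $N(F)+N(F')$.
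\item[b)] Let $L$ be a line bundle and $\psi\colon E\to E\otimes L$ a morphism of generic rank $\rho$ commuting with $\phi$. Let $\im\psi\subset E$ be the saturation of $\psi(E)\otimes L^{-1}$. Then $N(\ker\psi)$ and $N(\im\psi)$ are both nonnegative and at most $\rho\deg L$.
\end{itemize}
\end{lemma}
\begin{proof}
All these subbundles are invariant, so that $N$ is nonnegative on them. Since saturation does not decrease the degree, we have
$$N(F\cap F')+N(F+F')\le N(F)+N(F')$$
and
$$N(\ker\psi)+N(\im\psi)=\deg E-\deg\ker\psi-\deg\im\psi\le\rho\deg L.\qedhere$$
\end{proof}

For the rest of this section $\fE$ is a Higgs bundle on $X$ satisfying i), and $V$ is its coefficient bundle. If $V=0$, the field $\phi$ is scalar and all subbundles on all curves are invariant. Then $E\langle-\delta\rangle$ is nef, and its second Segre class is $-\Delta(E)$. Proposition \ref{known} gives $\Delta(E)=0$. \emph{We may therefore assume from now on that $V\neq0$.}

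By the trace pairing, the surjection $\sigma^\ast\End E\to V$ corresponds to a morphism
$$\phi'\colon\sigma^\ast E\to\sigma^\ast E\otimes V,$$
whose composition with the injection of sheaves $V\to\sigma^\ast\Omega_X$ is $\sigma^\ast\phi_0$. Hence $\phi'\wedge\phi'=0$. On any curve, a subbundle invariant under $\phi'$ is invariant under $\phi$, so that $(\sigma^\ast E,\phi')$ is numerically semistable. Composing $\phi'$ with the tautological quotient of $V$ we obtain on $\PP V$ a morphism
$$x\colon E\to E\otimes\Oc_{\PP V}(1)$$
which commutes with $\phi'$. It vanishes nowhere, because $V^\ast\to\sigma^\ast\End E$ is injective on every fibre.

\begin{prop}\label{nef}
The coefficient bundle $V$ is nef.
\end{prop}
\begin{proof}
For any smooth curve $f\colon C\to\PP V$, the morphism $f^\ast x$ has rank $\rho>0$. By Lemma \ref{curve} b), $\rho\deg f^\ast\Oc_{\PP V}(1)\ge0$.
\end{proof}

\subsection{The filtration defined by a general direction}
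The next Lemma is where the commutativity of the Higgs field is exploited. The idea of singling out the general element of a commuting family is familiar from the theory of generic Jordan types \cite{FPS}, and the argument with minors used below is classical.

\begin{lemma}\label{jordan}
Let $M$ be a finite-dimensional vector space over an algebraically closed field of characteristic zero, and $T\subset\End M$ a linear space of commuting endomorphisms. Let $x\in T$ be an element for which the rank of $\ad x\colon\End M\to\End M$ is maximal. Then there is a filtration $0=M_0\subsetneq\dots\subsetneq M_m=M$ such that:
\begin{itemize}
\item[a)] every $y\in T$ preserves the $M_i$ and acts as a scalar on each $M_i/M_{i-1}$;
\item[b)] each $M_i$ has the form $\ker p_1(x)+\bigl(\ker p_2(x)\cap\im p_3(x)\bigr)$, where $p_1,p_2,p_3$ are monic divisors of the characteristic polynomial of $x$.
\end{itemize}
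\end{lemma}
\begin{proof}
Let $Z=\ker\ad x$ be the centralizer of $x$. It is an associative algebra containing $T$. We first show that each $y\in T$ acts as a scalar on every simple $Z$-module.

Let $\rho=\rk\ad x$. The minors of order $\rho+1$ of $\ad x+t\ad y$ vanish identically in $t$. In bases of the source and of the target in which $\ad x$ is $\operatorname{diag}(1,\dots,1,0,\dots,0)$, the vanishing of their linear terms gives
$$[y,Z]\subset\im\ad x.$$
Thus for $z,z'\in Z$ we can write $[y,z]=[x,w]$, and
$$\tr([y,z]z')=\tr(w[z',x])=0.$$
So $[y,z]$ belongs to the two-sided ideal $J=\{u\in Z:\tr(uZ)=0\}$. All positive powers of an element of $J$ have trace zero. Hence $J$ consists of nilpotent elements, and annihilates every simple $Z$-module. On such a module $y$ commutes with $Z$, and is a scalar by Schur's lemma.

It remains to find a composition series of the $Z$-module $M$ satisfying b). Let $\alpha_1,\dots,\alpha_k$ be the distinct eigenvalues of $x$, with multiplicities $m_1,\dots,m_k$. Set $x_j=x-\alpha_j$ and $q_j=\prod_{i<j}x_i^{m_i}$. For $1\le a\le m_j$ and $0\le b\le m_j$ consider the submodules
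$$M_{j,a,b}=\ker(q_jx_j^{a-1})+\bigl(\ker(q_jx_j^{a})\cap\im x_j^b\bigr).$$
Choose a Jordan basis, numbering each block starting from its eigenvector. Then $M_{j,a,b}$ is spanned by the generalized eigenspaces of $\alpha_1,\dots,\alpha_{j-1}$, by the vectors of index less than $a$ in the $\alpha_j$-blocks, and by the $a$-th vectors of the $\alpha_j$-blocks of size at least $a+b$. Ordering by increasing $j$, then by increasing $a$, and then by decreasing $b$, we obtain a chain from $0$ to $M$.

Every nonzero successive quotient has as a basis the $a$-th vectors of all the blocks with a given eigenvalue and a given size. The full matrix algebra which mixes these blocks is contained in $Z$, so the quotient is simple. It suffices to remove the repetitions from the chain.
\end{proof}

\subsection{The discriminant on surfaces in $\PP V$}
Let $\xi=c_1(\Oc_{\PP V}(1))$, and let $P^\circ\subset\PP V$ be the dense open set where the rank of $\ad x$ takes its maximum value.

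\begin{thm}\label{surface}
Let $S$ be a smooth projective surface and $S\to\PP V$ a morphism whose image meets $P^\circ$. Then
$$\int_S\Delta(E)\le r^6\int_S\xi^2.$$
\end{thm}
\begin{proof}
We may replace $S$ by a smooth generically finite cover, as this multiplies both sides by the degree.

\smallskip
Step 1. We construct a filtration of $E$ on $S$. Let $M$ be the fibre of $E$ at the geometric generic point of $S$, and $T\subset\End M$ the image of the fibre of $V^\ast$. After trivializing $\Oc_{\PP V}(1)$ at the generic point we have $x\in T$, and the rank of $\ad x$ is maximal in $T$ by the definition of $P^\circ$. Let $M_i$ be the filtration of Lemma \ref{jordan}.

Pass to a cover of $S$ on which the eigenvalues of $x$ are rational. After blowing up, the $M_i$ extend to subbundles
$$0=F_0\subset F_1\subset\dots\subset F_m=E.$$
These are invariant, and the field induced on $G_i=F_i/F_{i-1}$ is scalar, since both properties hold generically and are closed. We set $g_i=\rk G_i$ and $N_i=N(F_i)$. The classes $N_i$ are nef, and $N_0=N_m=0$.

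\smallskip
Step 2. Setting $c=3r^2/4$, we prove that
\begin{equation}\label{NN}
N_i\cdot N_j\le c^2\,\xi^2\qquad\text{for all }i,j.
\end{equation}
The eigenvalues of $x$ are rational sections of $\Oc_{\PP V}(1)$ on $S$ which satisfy a monic equation with regular coefficients, and so they are regular. Hence a monic divisor $p$ of degree $d$ of the characteristic polynomial defines a morphism
$$p(x)\colon E\to E\otimes\Oc_{\PP V}(d)$$
commuting with $\phi'$. By the Jordan form its rank is at most $r-d$.

Let $C$ be a general member of a very ample linear system on $S$. The formula of Lemma \ref{jordan} b) describes the fibres of $F_i$ on a dense open subset of $S$, and so at the generic point of $C$. By Lemma \ref{curve} b), the value of $N$ on each of the three kernels and images in that formula is at most
$$d(r-d)\,\xi\cdot C\le\frac{r^2}4\,\xi\cdot C.$$
Lemma \ref{curve} a) gives $N_i\cdot C\le c\,\xi\cdot C$. By continuity, $N_i\cdot A\le c\,\xi\cdot A$ for every nef class $A$. As $N_j$ and $\xi$ are nef, we get $N_i\cdot N_j\le c\,\xi\cdot N_j\le c^2\xi^2$.

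\smallskip
Step 3. We show that $G_i\langle N_i-\delta\rangle$ is nef. Let $f\colon C\to S$ be any smooth curve and $L$ a quotient line bundle of $f^\ast G_i$. The field on $G_i$ is scalar, so the kernel $F$ of $f^\ast F_i\to L$ is invariant. Therefore
$$0\le N(F)=\deg L+\deg f^\ast(N_i-\delta),$$
as required.

\smallskip
Step 4. Let $G_i'=G_i\langle-\delta\rangle$, so that $c_1(G_i')=N_{i-1}-N_i$ and
$$\sum_i\ch_2(G_i')=\ch_2(E\langle-\delta\rangle)=-\Delta(E).$$
From Step 3 and the identity $2s_2=c_1^2+2\ch_2$ we obtain
\begin{align*}
0&\le2s_2(G_i'\langle N_i\rangle)\\
&=\bigl(N_{i-1}+(g_i-1)N_i\bigr)^2+2\ch_2(G_i')+2(N_{i-1}-N_i)\cdot N_i+g_iN_i^2\\
&=2\ch_2(G_i')+(N_{i-1}^2-N_i^2)+2g_i\,N_{i-1}\cdot N_i+g_i(g_i-1)N_i^2.
\end{align*}
When we sum over $i$ the terms $N_{i-1}^2-N_i^2$ cancel. By \eqref{NN},
$$2\Delta(E)\le c^2\xi^2\sum_ig_i(g_i+1)\le\frac9{16}\,r^5(r+1)\,\xi^2\le2r^6\,\xi^2.\qedhere$$
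\end{proof}

\subsection{Proof of Theorem \ref{ineq}}
The first assertion is Proposition \ref{nef}. Let $e=\rk V$, so that $\dim\PP V=n+e-1$. Applying Theorem \ref{surface} to general complete intersection surfaces we find
$$\bigl(r^6\xi^2-\Delta(E)\bigr)\cdot A_1\cdots A_{n+e-3}\ge0$$
for all ample classes $A_i$ on $\PP V$, and hence for all nef ones. We take $e-1+j$ of them equal to $\xi$ and the others equal to $H$, and push forward to $X'$.\qed

\section{Semistability vs. bigness on surfaces}
In this section $X$ is a smooth projective surface and $K=K_X$.

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{known} we have $\Delta(E)>0$. Theorem \ref{ineq} shows that $V$ is nef and $s_2(V)\ge\Delta(E)/r^6>0$, so that $V$ is big. By Bogomolov's theorem \cite{Bo}, a line bundle contained in $\Omega_{X'}$ has Iitaka dimension at most one. Since $V\subset\Omega_{X'}$, the rank of $V$ is two.

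Let $W=\Gc^{\ast\ast}\subset\Omega_X$. This sheaf is locally free, and there is an injection $V\to\sigma^\ast W$ which is an isomorphism away from the preimage of a finite subset of $X$. Thus on the normalization of any curve in $X$ the bundle $W$ receives a generically surjective morphism from a nef bundle. It follows that $W$ is nef. Moreover
$$h^0(X',\Sym^kV)\le h^0(X,\Sym^kW)\le h^0(X,\Sym^k\Omega_X).$$
For a nef bundle of rank two, the number of sections of the $k$-th symmetric power is $s_2\,k^3/6+O(k^2)$. Hence $s_2(W)\ge s_2(V)$ and $\Omega_X$ is big. Finally, $\Omega_X$ is nef on every curve not contained in the degeneracy divisor of $W\to\Omega_X$.

If no such $W$ exists, we have shown that i) implies iii). The implications iii) $\Rightarrow$ ii) $\Rightarrow$ i) were recalled in Section \ref{s2}.\qed

\subsection{Chern numbers}
The existence of $W$ restricts the Chern numbers of $X$. The following argument adapts Manetti's proof of the Severi inequality for surfaces with ample canonical class \cite{Ma}, with $W$ in place of the sheaf generated by the global 1-forms.

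\begin{prop}\label{severi}
Assume that $\Omega_X$ contains a nef locally free subsheaf $W$ of rank two with $s_2(W)>0$. Then $X$ is of general type. If $X$ contains no rational curves, then $c_2(X)<2K^2$. If $K$ is ample, then $c_2(X)<4K^2$.
\end{prop}
\begin{proof}
We have $K=c_1(W)+D$, where $D\ge0$ is the degeneracy divisor. The class $c_1(W)$ is nef and $c_1(W)^2\ge s_2(W)>0$, so $K$ is big. In either of the two cases $K$ is also nef. Set $t=1$ in the first case and $t=3$ in the second.

We claim that $\Omega_X(tK)$ is nef. Only the components $C$ of $D$ need to be checked. They satisfy $C^2<K\cdot C$. This is clear if $C^2<0$. If $C^2\ge0$, then $(D-C)\cdot C\ge0$, and $c_1(W)\cdot C>0$ by the Hodge index theorem. By adjunction we deduce $p_a(C)\le K\cdot C$.

Let $f\colon\tilde C\to X$ be the normalization of $C$, of genus $g$, and let $L$ be the image of $f^\ast\Omega_X\to\Omega_{\tilde C}$. A branch of multiplicity $m$ contributes $m-1$ to the ramification of $f$, and at least $m-1$ to $p_a(C)-g$. Hence
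$$3g-2-K\cdot C\le\deg L\le2g-2\le2K\cdot C.$$
In both cases $L$ and the kernel of $f^\ast\Omega_X\to L$ have degree at least $-tK\cdot C$. This proves the claim.

Let $\zeta$ be the tautological class of $\pi\colon\PP\Omega_X\to X$, so that $\eta=\zeta+tK$ is nef. Let $\tau\colon P\to\PP\Omega_X$ resolve the birational map to $\PP W$. Then $\tau^\ast\zeta=M+F$, where $M$ is the pullback of the tautological class of $\PP W$ and $F$ is an effective divisor lying over $D$. In particular $\tau_\ast F=\pi^\ast D_0$ for some $D_0\ge0$. Therefore
\begin{align*}
(1+t)K^2-c_2(X)=\zeta^2\cdot\eta&=M^2\cdot\eta+M\cdot F\cdot\eta+(1+t)K\cdot D_0\\
&\ge M^2\cdot(M+F+tK)\ge M^3=s_2(W)>0.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Corollary \ref{list}}
We must exclude the existence of $W$. In cases a), d) and e) this is done by Proposition \ref{severi}. In case b) the bundle $\Omega_X$ is nef with $s_2=0$, and so is not big.

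In case c), let $h\colon X\to\PP^3$ be the natural morphism and $I\subset\Omega_X$ the image of $h^\ast\Omega_{\PP^3}$. Near a point of an exceptional curve $R$ there are analytic coordinates in which $h(u,v)=(u,uv,uv^2)$ and $R=\{u=0\}$. There $I$ is freely generated by $du$ and $u\,dv$, that is, it is the kernel of $\Omega_X\to\Omega_R$. A nef bundle has no nonzero morphism to $\Omega_R\simeq\Oc_{\PP^1}(-2)$. Hence $W\subset I$, and it suffices to prove that $I$ is not big.

We use the classical argument with tangent lines, cf.~\cite{Sch}. A point $y\in\PP I$ determines a line $\ell_y$ through its image in $\PP^3$. The variety
$$\{(y,z)\in\PP I\times\PP^3: z\in\ell_y\}$$
has dimension four, so through its general point there passes a curve on which $z$ is constant. By the Euler sequence, on such a curve $z$ defines a nonzero section of
$$\Oc_{\PP I}(-1)\otimes h^\ast\Oc(-1)\subset h^\ast T_{\PP^3}(-1).$$
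Thus through a general point of $\PP I$ there passes a curve on which $\Oc_{\PP I}(1)$ has nonpositive degree, and $I$ is not big.\qed

\begin{example}\label{sharp}
Huang's counterexample \cite{Hu} lives on $X=\Sigma^{(2)}$, where $\Sigma$ is a very general plane quintic. Here $\Omega_X$ is globally generated and $c_1(X)^2-c_2(X)=75-45>0$, in agreement with Theorem \ref{main}. On each curve $\Sigma+p$ the bundle $\Omega_X$ has a trivial quotient, and these curves cover $X$. So $\Omega_X$ has no ample subsheaf of rank two, and ``big and nef'' cannot be improved to ``ample'' in the conclusion of the Theorem.

In the other direction, in every degree $d\ge13$ there are nodal surfaces in $\PP^3$ whose minimal resolution has big cotangent bundle \cite{RR}. By Corollary \ref{list} c) these are nevertheless Higgs varieties.
\end{example}

\section{Varieties of higher dimension}
We now let $X$ have any dimension $n\ge2$. Theorem \ref{surface} forces the discriminant to vanish on surfaces swept out by curves of the following kind.

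\begin{defin}
A null family on $X$ consists of irreducible projective varieties $U$ and $B$ and surjective morphisms $p\colon U\to B$ and $U\to\PP\Omega_X$, such that all fibres of $p$ are connected of dimension one, and $\Oc_{\PP\Omega_X}(1)$ has nonpositive degree on every component of the general fibre. The images in $X$ of the fibres of $p$ are the members of the family.
\end{defin}

\begin{thm}\label{chain}
Assume that $X$ has a null family, and a closed subset $\Gamma$ of dimension at most one to which the general point of $X$ can be joined by a chain of members of the family. Then $X$ is a Higgs variety.
\end{thm}
\begin{proof}
Let $\fE$ be curve semistable. As before, we may assume that its coefficient bundle $V$ is nonzero. For a morphism $a$ from an irreducible projective surface $S$ to $X$, or to a variety over $X$, we write $\Delta(a)=\int_Sa^\ast\Delta(E)$. On a resolution $\tilde S$ of $S$ the pullback of $\fE$, with its $\Omega_{\tilde S}$-valued field, is curve semistable. Proposition \ref{known} gives
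\begin{equation}\label{pos}
\Delta(a)\ge0\qquad\text{for every }a.
\end{equation}

Step 1. We prove that $\Delta(a)=0$ for every $a\colon S\to U$ with $\dim p(a(S))\le1$. The inclusion $V\subset\sigma^\ast\Omega_X$ induces a dominant rational map $U\dashrightarrow\PP V$. Let $U^\circ$ be a dense open set which is mapped to $P^\circ$, and which meets only fibres of $p$ satisfying the degree condition. Let $b=\dim B$ and let $A$ be very ample on $B$. Every component of the preimage in $U$ of an intersection of $b-1$ general members of $|A|$ is a surface meeting $U^\circ$.

Choose a resolution $S'$ of such a component on which the map to $\PP V$ is a morphism. On $S'$ the composition $V\to\Omega_X\to\Oc_{\PP\Omega_X}(1)$ factors through an injection $\Oc_{\PP V}(1)\to\Oc_{\PP\Omega_X}(1)$. Hence the nef class $\xi$ has degree zero on the general fibre of $S'\to p(S')$. By the Hodge index theorem $\xi^2=0$ on $S'$. Theorem \ref{surface} and \eqref{pos} now give
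$$\int_U\Delta(E)\cdot p^\ast A^{b-1}=0.$$
Any curve in $B$ is contained in a proper intersection of $b-1$ members of $|mA|$, for $m$ large. Since $p$ is equidimensional, any surface in $U$ lying over this curve is a component of an effective cycle of class $p^\ast(mA)^{b-1}$. The claim follows from \eqref{pos}.

\smallskip
Step 2. Let $a,a'\colon S\to U$ satisfy $p\circ a=p\circ a'$. We prove that $\Delta(a)=0$ implies $\Delta(a')=0$. The generic fibre of $U\times_BS\to S$ is a geometrically connected curve. After replacing $S$ by a generically finite cover, we may assume that the singular points of its reduction define sections. Passing from one component to the next through these sections, we are reduced to the case where $a$ and $a'$ lie on the same component of the generic fibre.

Let $Y\to S$ be a resolution of the closure of this component. It is a smooth projective threefold mapping to $U$. Let $S_0$ and $S_1$ be prime divisors in $Y$ dominating the sections $a$ and $a'$. By Riemann--Roch on the generic fibre of $Y\to S$, for $m$ large there is a linear equivalence
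$$mS_0\sim S_1+D+D',$$
where $D$ is effective and no component of $D'$ dominates $S$. We have $\Delta(E)\cdot D'=0$ by Step 1, and $\Delta(E)\cdot D\ge0$ by \eqref{pos}. Therefore
$$0\le\Delta(E)\cdot S_1\le m\,\Delta(E)\cdot S_0=0.$$

Step 3. Let $\epsilon\colon U\to X$ be the projection. Chains of length $k$ starting from $\Gamma$ are parametrized by the closed subset $U_k\subset U^{2k}$ of the points $(u_1,u_1',\dots,u_k,u_k')$ such that
$$\epsilon(u_1)\in\Gamma,\qquad p(u_i)=p(u_i'),\qquad\epsilon(u_i')=\epsilon(u_{i+1}).$$
The endpoint maps $\epsilon(u_k')\colon U_k\to X$ have closed images, whose union contains a dense open set. Since $\C$ is uncountable, one of them is surjective.

Given an irreducible surface in $X$, choose an irreducible surface $S\subset U_k$ mapping onto it, and regard $u_i$ and $u_i'$ as morphisms $S\to U$. Since $\dim\Gamma\le1$ we have $\Delta(u_1)=0$. Applying Step 2 repeatedly we get $\Delta(u_k')=0$. So $\Delta(E)$ has degree zero on every surface in $X$, and $\Delta(E)=0$ by Proposition \ref{known}.
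\end{proof}

\subsection*{Proof of Theorem \ref{higher}}
We start with two general facts. First, to construct a null family it is enough to have a surjective morphism $Y\to B_0$ of irreducible projective varieties, of relative dimension one, and a dominant rational map $Y\dashrightarrow\PP\Omega_X$ which satisfies the degree condition on the normalized components of the general fibre. Indeed one resolves $Y$ and the rational map, takes the Stein factorization, and flattens over a normal birational model of the base.

Secondly, by Campana's quotient theorem (\cite{Ca}, \cite[Theorem IV.4.16]{Ko}), given a null family there are a dense open set $X^\circ\subset X$ and a proper surjective morphism $q\colon X^\circ\to Z$ whose fibres are equivalence classes for the relation of being joined by a chain of members. If $\dim Z\le1$, Theorem \ref{chain} applies, with $\Gamma$ a point or a curve dominating $Z$. Note also that a divisor $D\subset X$ such that $D\cap X^\circ$ does not dominate $Z$ is disjoint from the general member of the family.

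\smallskip
a) The curves we use lie in the fibres of the tangent map studied in \cite{Sch,De} for projective spaces and abelian varieties. Let $\mathcal N$ be the normal bundle, $c$ its rank, and $d=n-c-1\ge0$. Let $\mathfrak g$ be the space of global vector fields on the ambient variety; it generates the tangent bundle, and hence $\mathcal N$. Denote by $P(\mathfrak g)$ the space of lines in $\mathfrak g$, fix a very ample $H$ on $X$, and set $B_0=P(\mathfrak g)\times|H|^d$. The variety
$$Y=\{(z,[v],H_1,\dots,H_d)\in X\times B_0:\ v(z)\in T_zX,\ z\in H_1\cap\dots\cap H_d\}$$
is a fibre product of projective bundles over $X$, and has dimension $\dim B_0+1$.

By the theorem of Bloch and Gieseker \cite{BlG}, the class
$$\gamma=c_{n-1}(\mathcal N\oplus H^{\oplus d})$$
is positive on every nonzero effective divisor of $X$. In particular $Y\to B_0$ is surjective, and its general fibre is a smooth curve of class $\gamma$. The rational map $Y\dashrightarrow\PP\Omega_X$ given by the direction of $v(z)$ is dominant. On each component of the general fibre, $v$ is a nonzero section of $\Oc_{\PP\Omega_X}(-1)$. We thus obtain a null family.

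If $\dim Z>0$, there is a nonzero effective divisor $D\subset X$ which does not dominate $Z$. It misses all the components of the general fibre of $Y\to B_0$, contradicting $D\cdot\gamma>0$. So $Z$ is a point, and $X$ is a Higgs variety.

\smallskip
b) Let $\varphi\colon\PP\Omega_X\to Y_0$ be the fibration defined by a multiple of $\Oc_{\PP\Omega_X}(1)$. The hypothesis implies that $\Omega_X$ is not big, so the fibres of $\varphi$ have positive dimension. The curves cut on them by members of a very ample linear system give a null family. It suffices to show that $\dim Z\le1$.

Suppose that $\dim Z\ge2$. Choose a projective embedding of a model of $Z$, and let $D$ be a member of the linear system without fixed components which defines $q$. Then $\Oc_X(D)$ has Iitaka dimension at least two, and $D$ does not dominate $Z$. So the pullback of $D$ to $\PP\Omega_X$ misses a general complete intersection curve in a general fibre of $\varphi$, and therefore does not dominate $Y_0$. It is then contained in the pullback of a large multiple of any ample divisor of $Y_0$, up to linear equivalence. This gives a nonzero section of $\Oc_{\PP\Omega_X}(k)\otimes\Oc_X(-D)$ for some $k$, that is, an inclusion $\Oc_X(D)\subset\Sym^k\Omega_X$, against the hypothesis.

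\smallskip
c) Suppose that $\fE$ is curve semistable and $\Delta(E)\ne0$, so that $\Delta(E)\cdot H>0$. Theorem \ref{ineq} with $j=0$ gives
$$c_1(V)^2\cdot H\ge s_2(V)\cdot H>0.$$
By the Hodge index theorem $c_1(V)\cdot H^2>0$. As the Picard number is one, $\sigma_\ast c_1(V)$ is a positive multiple of $H$. Theorem \ref{ineq} with $j=1$ then gives
$$r^6s_3(V)\ge\Delta(E)\cdot\sigma_\ast c_1(V)>0.$$
Hence $V$ is big, and $\Sym^kV\otimes\sigma^\ast\Oc_X(-H)$ has a nonzero section for some $k$. So does $\Sym^k\Omega_X\otimes\Oc_X(-H)$, and $\Omega_X$ is big, a contradiction.\qed

\end{document}
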